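\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremDD}{Theorem}
\newtheorem{theoremM}{Theorem}
\renewcommand{\thetheoremM}{\Alph{theoremM}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathbb Y}
\newcommand{\ff}{\mathfrak f}
\newcommand{\hh}{\mathfrak h}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\FI}{\mathrm{FI}}
\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\EHilb}{EHilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
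\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\title[An effective $h$-vector for arbitrary group actions]{An effective $h$-vector for arbitrary group actions\\ on Cohen--Macaulay complexes and lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Al\`i and Delucchi proved that the equivariant $h$-vector of a Cohen--Macaulay complex consists of genuine characters when the group acts translatively. They deduced a positivity theorem for the equivariant Ehrhart series of polytopes with a translative unimodular triangulation. Without translativity their statement is false.

We define an equivariant $h$-vector, indexed by partitions, for an arbitrary action of a finite group, and we prove that it is effective for every Cohen--Macaulay complex. A colored version contains both effectiveness statements of D'Al\`i and Delucchi. Each of the resulting inequalities defines a facet of the cone of all such $h$-vectors, and in dimension at most two there are no other facets.

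As an application, we obtain a positive expansion of the equivariant Ehrhart series from any invariant lattice triangulation, with no assumption of unimodularity or translativity.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $R_G$ its ring of complex virtual characters. An element of $R_G$ is \emph{effective} if it is the character of a representation (possibly zero), and a polynomial over $R_G$ is effective if all its coefficients are. If $G$ acts on a finite simplicial complex $\Sigma$, the \emph{equivariant Hilbert series} of the Stanley--Reisner ring is
\[
\EHilb(\Sigma,t)=\sum_{m\ge0}\chi_{\C[\Sigma]_m}\,t^m\in R_G[[t]].
\]
If $G$ acts by affine automorphisms of a lattice and preserves a lattice polytope $P$, Stapledon's \emph{equivariant Ehrhart series} \cite{Sta11} is
\[
\EE(P,t)=\sum_{m\ge0}\chi_{mP}\,t^m\in R_G[[t]],
\]
where $\chi_{mP}$ is the permutation character on the lattice points of $mP$.

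An action on $\Sigma$ is \emph{translative} if no edge joins two vertices of the same orbit. The starting point of this paper is the following result. Its first assertion is an equivariant form of a theorem of Betke and McMullen \cite{BM}, and is credited in \cite{DD} to Jochemko, Katth\"an and Reiner.

\begin{theoremDD}[D'Al\`i--Delucchi {\cite[Theorem 5.2]{DD}}]
Let $\Delta$ be a $G$-invariant unimodular triangulation of a $d$-dimensional lattice polytope $P$. Then $\EE(P,t)=\EHilb(\Delta,t)$. If the action on $\Delta$ is translative, this series equals $\sum_i\hh_it^i/(1-t)^{d+1}$ with all $\hh_i$ effective. If the action preserves a balanced coloring, the entries $\hh_S$ of the equivariant flag $h$-vector are effective as well.
\end{theoremDD}

The two effectiveness statements are proved in \cite{DD} for all Cohen--Macaulay complexes. Translativity cannot simply be dropped from them: $\hh_1$ already fails to be effective for a triangle with a rotation of order three (Example~\ref{ex:triangle}). Our aim is to find the form of the theorem that holds for every action.

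\medskip

What a general action adds is that a group element can permute the vertices of a face that it stabilizes. We record this with the irreducible characters $\chi^\nu$ of the symmetric groups. Let $\Sigma$ have dimension $d$ and put $n=d+1$. For a partition $\nu$ of size at most $n$, set
\[
\ff_\nu(g)=\sum_{\sigma\in\Sigma,\ |\sigma|=|\nu|,\ g\sigma=\sigma}\chi^\nu(g|_\sigma).
\]
The classical $h$-vector is defined by $f_{k-1}=\sum_i\binom{n-i}{k-i}h_i$. We replace the subsets of $[n-i]$ counted there by sets of columns, and define $\hh_\mu\in R_G$, for $|\mu|\le n$, by the unitriangular system
\begin{equation}\label{eq:intro}
\ff_\nu=\sum_\mu\hh_\mu .
\end{equation}
Here $\mu$ ranges over the partitions from which $\nu$ is obtained by adding one box to each of some of the \emph{first $n-|\mu|$ columns}.

\begin{theoremM}[see Theorems~\ref{thm:main} and~\ref{thm:hilb} for the colored statement]\label{A}
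For every action of a finite group on a Cohen--Macaulay complex $\Sigma$ of dimension $d$, all $\hh_\mu$ are effective. Moreover,
\[
\EHilb(\Sigma,t)=\frac{\sum_\mu\hh_\mu N_\mu(t)}{(1-t)(1-t^2)\cdots(1-t^{d+1})},
\]
where the $N_\mu(t)\in\mathbb N[t]$ are explicit generating functions of standard Young tableaux.
\end{theoremM}

The colored statement allows one color class on which the action is translative, and any number of classes on which it is arbitrary. With only the first class, it says that the $\hh_i$ of \cite{DD} are effective. When every facet has one vertex of each color, it says that the $\hh_S$ are effective.

None of the inequalities of Theorem~\ref{A} can be improved or omitted. Let $\mathcal C_d$ be the convex cone generated by the vectors $(\langle\hh_\mu,\chi\rangle)_\mu$, for all actions of finite groups on $d$-dimensional Cohen--Macaulay complexes and all irreducible characters $\chi$.

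\begin{theoremM}[see Theorem~\ref{thm:sharp}]\label{B}
The cone $\mathcal C_d$ is full-dimensional, and each inequality $\langle\hh_\mu,\chi\rangle\ge0$ defines a facet of it. For $d\le2$, the cone $\mathcal C_d$ is the whole nonnegative orthant.
\end{theoremM}

For the class of modules on which our proof operates, the inequalities are a complete list in every dimension (Corollary~\ref{cor:cone}). We do not know whether they are complete for complexes of dimension $d\ge3$.

\begin{theoremM}[see Theorem~\ref{thm:ehr} for the colored statement]\label{C}
Let $P$ be a $d$-dimensional lattice polytope with a $G$-invariant lattice triangulation $\Delta$. There are explicit effective polynomials $\hh^*_\mu(t)$, with constant terms $\hh_\mu^\Delta$, such that
\[
\EE(P,t)=\frac{\sum_\mu\hh^*_\mu(t)N_\mu(t)}{(1-t)(1-t^2)\cdots(1-t^{d+1})}.
\]
If the action on $\Delta$ is translative, then $(1-t)^{d+1}\EE(P,t)$ is an effective polynomial, whether or not $\Delta$ is unimodular.
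\end{theoremM}

\medskip

Actions that preserve a proper coloring have been studied by Stanley \cite{St82}, Adams and Reiner \cite{AR} and White \cite{Wh}. For arbitrary actions, the denominator in Theorem~\ref{A} comes from the universal system of parameters, see Garsia and Stanton \cite{GS} and also \cite{AR,BSM}. That system shows that the \emph{whole numerator} is effective, so this consequence is not new. The new assertion is that each $\hh_\mu$ is effective, which is strictly stronger (Example~\ref{ex:dim2}). For a simplex and one-row partitions $\mu$, it reduces to the theorem of Livingstone and Wagner \cite{LW} in the form given by Stanley \cite{St82}.

On the Ehrhart side, Stapledon \cite[Theorem 1.4]{Sta23} proved that an invariant lattice triangulation makes the numerator effective over a different, character-valued denominator. Without a triangulation, that numerator can be a polynomial and still fail to be effective \cite{Cl}. We pass from Theorem~\ref{A} to Theorem~\ref{C} by the decomposition of Betke and McMullen, whose equivariant form appears in \cite[Proposition 4.40]{Sta23}.

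The proof in \cite{DD} rests on an invariant linear system of parameters, which exists only for translative actions. We instead regard the ordered faces of $\Sigma$ as an $\FI$-module \cite{CEF}, and use the quiver description of such modules due to Sam and Snowden \cite{SS}. The operators that add a box to the first, second, \dots\ column then play the role of the missing parameters.

\medskip

Section~\ref{sec:setup} introduces the colored $f$- and $h$-vectors. Section~\ref{sec:modules} contains the algebraic core of the paper, a decomposition theorem for modules over Young's lattice. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:hilb}, and Theorem~\ref{C} in Section~\ref{sec:ehr}.

\section{Partitions, colorings and group actions}\label{sec:setup}

\subsection{Definitions}
Simplicial complexes are finite and contain the empty face. A complex $\Sigma$ is \emph{Cohen--Macaulay} if $\widetilde H^i(\lk\sigma;\C)=0$ for all $\sigma\in\Sigma$ and $i<\dim\lk\sigma$. Such a complex is pure. Throughout, $d=\dim\Sigma\ge0$.

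For a partition $\alpha$, \emph{the symbol $\alpha_i$ denotes the length of the $i$-th column}. Specific partitions such as $(k)$, $(2,1)$ or $(1^k)$ are listed by rows, as usual. For a finite set $S$ of positive integers let $e_S$ be its indicator vector, so that $\alpha+e_S$ has one more box in each column indexed by $S$. If $\alpha+e_S$ is a partition, it differs from $\alpha$ by a horizontal strip. For $p\ge\rho_1$, we write $[p|\rho]$ for the partition with column lengths $p,\rho_1,\rho_2,\dots$. For $|\mu|\le a$, put
\[
\langle\mu\rangle_a=\bigl\{\mu+e_S : S\subseteq[a-|\mu|],\ \mu+e_S\text{ is a partition}\bigr\}.
\]
This set consists of $\mu$ and of some larger partitions, all of size at most $a$. For symmetric functions and tableaux we follow \cite[Chapter 7]{EC2}.

\subsection{The equivariant $f$- and $h$-vectors}

\begin{definition}
Let $G$ act on a pure complex $\Sigma$. An \emph{admissible coloring} of type $(a_0;a_1,\dots,a_c)$, where $a_0\ge0$ and $a_1,\dots,a_c\ge1$, is a decomposition of the vertex set into $G$-stable sets $V_0,V_1,\dots,V_c$ such that
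\begin{enumerate}
\item every facet has exactly $a_j$ vertices in $V_j$, for all $j$;
\item no edge joins two vertices of $V_0$ in the same orbit.
\end{enumerate}
\end{definition}

Condition (1) is Stanley's notion of a balanced complex of given type \cite{St79}. Every action admits the \emph{trivial coloring}, with $V_0=\emptyset$ and $c=1$.

\begin{definition}\label{def:h}
Let $0\le k\le a_0$, and let $\bnu=(\nu^1,\dots,\nu^c)$ be partitions with $|\nu^j|\le a_j$. Set
\[
\ff_{k,\bnu}(g)=\sum_\sigma\prod_{j=1}^c\chi^{\nu^j}(g|_{\sigma\cap V_j}),
\]
summing over the faces $\sigma=g\sigma$ with $|\sigma\cap V_0|=k$ and $|\sigma\cap V_j|=|\nu^j|$ for $j\ge1$. Define $\hh_{i,\bmu}$, on the same index set, by the unitriangular system
\[
\ff_{k,\bnu}=\sum_{i\le k}\binom{a_0-i}{k-i}\sum_{\bmu\,:\ \nu^j\in\langle\mu^j\rangle_{a_j}\ \forall j}\hh_{i,\bmu}.
\]
\end{definition}

The $\ff_{k,\bnu}$ are characters, as we will see in the proof of Theorem~\ref{thm:main}. Hence the $\hh_{i,\bmu}$ are virtual characters.

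\begin{remark}\label{rem:special}
Three special cases matter most.
\begin{enumerate}
\item For the trivial coloring we obtain the $\hh_\mu$ of \eqref{eq:intro}.
\item The choice $c=0$ is admissible exactly when the action is translative. We then obtain the equivariant $h$-vector $(\hh_i)$ of \cite{DD}.
\item Type $(0;1,\dots,1)$ means an invariant balanced coloring. Each $\mu^j$ is $\emptyset$ or $(1)$, so $\bmu$ is a set $S$ of colors. The system reads $\ff_T=\sum_{S\subseteq T}\hh_S$, and we obtain the equivariant flag $h$-vector.
\end{enumerate}
\end{remark}

\section{Modules over Young's lattice}\label{sec:modules}

\subsection{Cohen--Macaulay modules}

A \emph{$\Y$-module} $M$ consists of finite-dimensional complex vector spaces $M_\alpha$, indexed by partitions and almost all zero, together with linear maps $u_S\colon M_\alpha\to M_{\alpha+e_S}$ whenever $\alpha+e_S$ is a partition. We require $u_\emptyset=\mathrm{id}$ and
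\[
u_Tu_S=\begin{cases}u_{S\cup T}&\text{if }S\cap T=\emptyset,\\0&\text{otherwise.}\end{cases}
\]
We write $u_i=u_{\{i\}}$, call $|\alpha|$ the degree of $M_\alpha$, and let $\C_\beta$ be the simple module supported at $\beta$.

For a partition $\beta$, put $\beta_0=\infty$ and
\[
B(\beta)=\{\alpha:\beta_i\le\alpha_i\le\beta_{i-1}\text{ for all }i\ge1\}.
\]
This product of intervals consists of the partitions that differ from $\beta$ by a vertical strip. Let $K_\beta(M)=\bigoplus_{\alpha\in B(\beta)}M_\alpha$, graded by $|\alpha|$. It is a cochain complex under $\partial=\sum_i(-1)^{\alpha_1+\dots+\alpha_{i-1}}u_i$, where the terms that leave $B(\beta)$ are omitted.

\begin{definition}
A $\Y$-module $M$ is \emph{Cohen--Macaulay of rank $n$} if it vanishes in degrees $>n$ and every $K_\beta(M)$ is exact in degrees $<n$.
\end{definition}

The zero module is allowed. By the long exact sequence in cohomology,
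\begin{equation}\label{eq:kernel}
\begin{gathered}
\text{the kernel of a surjection between Cohen--Macaulay modules}\\
\text{of rank $n$ is Cohen--Macaulay of rank $n$.}
\end{gathered}
\end{equation}
The resolution in the next proof is of the kind studied in \cite{SW,SS}.

\begin{lemma}\label{lem:ext}
In the category of $\Y$-modules that vanish in degrees $>n$, one has $\Ext^j(\C_\beta,M)=H^{|\beta|+j}(K_\beta(M))$ for $|\beta|\le n$.
\end{lemma}

\begin{proof}
Let $P_\alpha$ be the projective module with $\Hom(P_\alpha,M)=M_\alpha$. It is one-dimensional at the partitions $\alpha+e_S$ of size at most $n$, and zero elsewhere. Then $K_\beta(M)=\Hom(P_\bullet,M)$ for a complex $P_\bullet=\bigoplus_{\alpha\in B(\beta)}P_\alpha$.

At a partition $\gamma$ with $|\gamma|\le n$, the complex $P_\bullet$ is a tensor product of complexes with bases $I_i=[\beta_i,\beta_{i-1}]\cap\{\gamma_i-1,\gamma_i\}$. A factor with $|I_i|\neq1$ is exact. Suppose that $\gamma\ne\beta$ and no $I_i$ is empty. Then $\gamma\supseteq\beta$, and the first $i$ with $\gamma_i>\beta_i$ satisfies $\gamma_i\le\beta_{i-1}$, so that $|I_i|=2$. Hence $P_\bullet$ resolves $\C_\beta$.
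\end{proof}

\subsection{The decomposition theorem}

For $M$ vanishing in degrees $>n$, define integers $h_\mu(M)$, for $|\mu|\le n$, by
\[
\dim M_\nu=\sum_{\mu\,:\ \nu\in\langle\mu\rangle_n}h_\mu(M).
\]
They are additive on short exact sequences.

\begin{theorem}\label{thm:functor}
For $|\mu|\le n$ there is a linear functor $\Phi_\mu$, from Cohen--Macaulay $\Y$-modules of rank $n$ to vector spaces, that preserves short exact sequences and satisfies $\dim\Phi_\mu(M)=h_\mu(M)$. In particular, $h_\mu(M)\ge0$.
\end{theorem}

The first column behaves like a regular linear form in an exterior algebra, in the following sense.

\begin{lemma}\label{lem:column}
Let $M$ be Cohen--Macaulay of rank $n$. If $|\alpha|<n$ and $\alpha_1>\alpha_2$, then $M_{\alpha-e_1}\xrightarrow{u_1}M_\alpha\xrightarrow{u_1}M_{\alpha+e_1}$ is exact.
\end{lemma}

\begin{proof}
We use induction on $|\alpha|$, and write $\|\gamma\|=|\gamma|-\gamma_1$. Let $0\ne x\in M_\alpha$ with $u_1x=0$. Define $\beta$ by $\beta_i=\alpha_{i+1}$, so that
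\[
B(\beta)=\{\gamma:\gamma_1\ge\alpha_2,\ \ \alpha_{i+1}\le\gamma_i\le\alpha_i\text{ for }i\ge2\}.
\]
Since $\alpha+e_i\notin B(\beta)$ for $i\ge2$, the element $x$ is a cocycle of $K_\beta(M)$. Thus $x=\partial y$ with $y=\sum y_\gamma$ of degree $|\alpha|-1$. Choose $y$ so that $m=\min\{\|\gamma\|:y_\gamma\ne0\}$ is as large as possible.

Suppose that $m<\|\alpha\|$, and consider any $\gamma$ with $y_\gamma\neq0$ and $\|\gamma\|=m$. Then $\gamma_1\ge\alpha_1>\alpha_2\ge\gamma_2$. By minimality of $m$, the component of $\partial y$ at $\gamma+e_1$ is $u_1y_\gamma$. It vanishes because $\gamma+e_1\ne\alpha$. By induction $y_\gamma=u_1z_\gamma$ with $z_\gamma\in M_{\gamma-e_1}$, and $\gamma-e_1\in B(\beta)$. Replacing $y$ by $y-\partial\sum z_\gamma$ increases $m$, a contradiction.

Hence $m=\|\alpha\|$. This forces $y\in M_{\alpha-e_1}$ and $x=u_1y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
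We use induction on $n$. For $n=0$ take $\Phi_\emptyset(M)=M_\emptyset$. Let $n\ge1$.

\emph{Step 1: removing the first column.}
For $p\ge1$ and $\rho_1\le p$, put
\[
Z^p_\rho=\ker\bigl(u_1\colon M_{[p|\rho]}\to M_{[p+1|\rho]}\bigr),\qquad
X^p_\rho=\begin{cases}u_1M_{[p-1|\rho]}&\text{if }\rho_1<p,\\ Z^p_\rho&\text{if }\rho_1=p.\end{cases}
\]
Put $Z^p_\rho=X^p_\rho=0$ if $\rho_1>p$. Let $u_S$ act on these spaces by the map $u_{\{i+1\,:\,i\in S\}}$ of $M$. This map commutes with $u_1$ whenever both composites are defined. Hence $Z^p$ is a $\Y$-module and $X^p$ is a submodule. Both vanish in degrees $>n-p$, and by Lemma~\ref{lem:column} they agree in degrees $<n-p$.

For $\alpha=[p|\rho]$ set $W_\alpha=Z^p_\rho/X^p_\rho$. If $|\alpha|=n$ and $\rho_1<p$, this is the cokernel of $u_1\colon M_{\alpha-e_1}\to M_\alpha$. In all other cases it is zero.

\emph{Step 2: $X^p$ is Cohen--Macaulay of rank $n-p$, for $1\le p\le n$.}
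If $\rho_1>p$, then $K_\rho(X^p)=0$. Otherwise,
\[
B([p|\rho])=\{[q|\eta]:q\ge p,\ \eta\in B(\rho),\ \eta_1\le p\}.
\]
Up to a sign and a shift by $p$, the complex $K_\rho(Z^p)$ is therefore a subcomplex of $K_{[p|\rho]}(M)$. Filter the quotient complex by $|\eta|$. The graded pieces are direct sums of complexes
\[
0\to M_{[p|\eta]}/Z^p_\eta\xrightarrow{u_1}M_{[p+1|\eta]}\xrightarrow{u_1}M_{[p+2|\eta]}\to\cdots,
\]
which are exact in degrees $<n$ by Lemma~\ref{lem:column}. The long exact sequence shows that $K_\rho(Z^p)$ is exact in degrees $<n-p$. The same holds for its subcomplex $K_\rho(X^p)$, which differs from it only in degree $n-p$.

\emph{Step 3: counting dimensions.}
The map $u_1$ is injective on $M_\emptyset$, because $H^0(K_\emptyset(M))=0$. Together with rank--nullity this gives
\begin{equation}\label{eq:dims}
\dim M_\emptyset=\dim X^1_\emptyset,\qquad
\dim M_{[p|\rho]}=\dim X^p_\rho+\dim X^{p+1}_\rho+\dim W_{[p|\rho]}\quad(p\ge1).
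\end{equation}
By induction, $\dim X^p_\rho$ is the sum of the nonnegative integers $h_\kappa(X^p)$ over all $\kappa$ with $\rho\in\langle\kappa\rangle_{n-p}$. Since $X^p_\rho=0$ for $\rho_1>p$, we can have $h_\kappa(X^p)\neq0$ only in two cases.
\begin{itemize}
\item $\kappa_1<p$. Then $h_\kappa(X^p)$ occurs in \eqref{eq:dims} at $[p|\rho]$ for every $\rho\in\langle\kappa\rangle_{n-p}$, and at $[p-1|\rho]$ for those $\rho\in\langle\kappa\rangle_{n-p}$ with $\rho_1<p$. These partitions form exactly the set $\langle[p-1|\kappa]\rangle_n$.
\item $\kappa_1=p$ and $|\kappa|=n-p$. Then it occurs only at $[p|\kappa]$, which is the only element of $\langle[p|\kappa]\rangle_n$.
\end{itemize}
Write $\mu=[p|\kappa]$, with $\emptyset=[0|\emptyset]$, and define
\[
\Phi_\mu(M)=\begin{cases}
\Phi_\kappa(X^{p+1})&\text{if }|\mu|<n,\\
\Phi_\kappa(X^p)&\text{if }|\mu|=n\text{ and }\kappa_1=p,\\
W_\mu&\text{if }|\mu|=n\text{ and }\kappa_1<p.
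\end{cases}
\]
Then \eqref{eq:dims} says that $\dim M_\nu=\sum_{\mu:\,\nu\in\langle\mu\rangle_n}\dim\Phi_\mu(M)$. Hence $\dim\Phi_\mu(M)=h_\mu(M)$.

\emph{Step 4: exactness.}
By Step 3, each of the numbers $\dim W_\alpha$ and $h_\kappa(X^p)$ is either identically zero or one of the $h_\mu(M)$. So the dimensions of $W_\alpha$, $X^p_\rho$ and $Z^p_\rho$ are additive on short exact sequences of Cohen--Macaulay modules of rank $n$. As functors of $M$, the spaces $Z^p_\rho$ are left exact and the spaces $W_\alpha$ are right exact. By additivity both are exact on such sequences. Therefore so is the kernel $X^p_\rho$ of the surjection $Z^p_\rho\to W_{[p|\rho]}$. By induction, so is $\Phi_\mu$.
\end{proof}

\begin{corollary}\label{cor:cone}
The vectors $(h_\mu(M))_\mu$ of Cohen--Macaulay $\Y$-modules of rank $n$ are exactly the vectors of nonnegative integers.
\end{corollary}

\begin{proof}
It remains to realize the unit vectors. Fix $\mu$ and put $r=n-|\mu|$. Let $M$ be the quotient of $P_\mu$ supported on $\langle\mu\rangle_n$; it is a Pieri cokernel of the kind resolved in \cite{SW}. The complex $K_\beta(M)$ is a tensor product of complexes with bases $I_i=[\beta_i,\beta_{i-1}]\cap J_i$, where $J_i=\{\mu_i,\mu_i+1\}$ for $i\le r$ and $J_i=\{\mu_i\}$ for $i>r$. It is exact unless every $I_i$ is a singleton $\{\alpha_i\}$.

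In that case, suppose that $i\le r$ is minimal with $\alpha_i=\mu_i$. Since $\mu_i+1\notin I_i$, we have $\beta_{i-1}=\mu_i$, so $i\ge2$. But $I_{i-1}=\{\mu_{i-1}+1\}$ gives $\beta_{i-1}=\mu_{i-1}+1>\mu_i$, a contradiction. Thus $\alpha=\mu+e_{[r]}$, and the cohomology lies in degree $n$.
\end{proof}

\subsection{Several colors}

A \emph{$\Y^s$-module} consists of spaces indexed by $s$-tuples of partitions, with $s$ commuting $\Y$-module structures. The degree of a tuple is its total size. For a tuple $\beta$, let $K_\beta(M)$ be the total complex obtained by applying $K_{\beta^j}$ in the $j$-th index, for all $j$. Cohen--Macaulay modules of rank $n$ are defined as before. Taking tensor products of the resolutions $P_\bullet$, we see that Lemma~\ref{lem:ext} holds for $\Y^s$-modules that vanish whenever one index has size $>n$.

\begin{lemma}\label{lem:reduce}
Let $M$ be a Cohen--Macaulay $\Y^s$-module of rank $a+b$. Write its indices as $(\alpha,\gamma)$, where $\alpha$ is the first partition, and assume that $M_{\alpha,\gamma}=0$ unless $|\alpha|\le a$ and $|\gamma|\le b$. Then each $M_{\bullet,\gamma}$ is a Cohen--Macaulay $\Y$-module of rank $a$. For $|\mu|\le a$, the $\Y^{s-1}$-module $\gamma\mapsto\Phi_\mu(M_{\bullet,\gamma})$ is Cohen--Macaulay of rank $b$.
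\end{lemma}

\begin{proof}
Fix $\beta$ and apply $K_\beta$ in the first index only, obtaining a complex of $\Y^{s-1}$-modules. Suppose that it is not exact, and let $N=H^q$ be its lowest nonzero cohomology. Choose $\gamma$ of maximal size with $N_\gamma\ne0$. Then $K_\gamma(N)=N_\gamma$, placed in degree $|\gamma|$. The spectral sequence of the double complex $K_\gamma K_\beta(M)$ has $N_\gamma$ in its corner, so the total cohomology in degree $q+|\gamma|$ is nonzero. Hence $q+|\gamma|\ge a+b$, and $q\ge a$. This proves the first claim.

Now fix any $\gamma$ with $|\gamma|\le b$, and let $C^\bullet$ be the complex of $\Y$-modules obtained by applying $K_\gamma$ in the remaining indices. The same argument, with the two groups of indices exchanged, shows that $C^\bullet$ is exact in degrees $<b$. Put $H=H^b(C^\bullet)$. Then $H^p(K_\beta(H))=H^{p+b}(K_{(\beta,\gamma)}(M))$, so $H$ is Cohen--Macaulay of rank $a$. Thus
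\[
0\to C^{|\gamma|}\to\dots\to C^b\to H\to0
\]
is an exact sequence of Cohen--Macaulay modules of rank $a$. By \eqref{eq:kernel} it splits into short exact sequences of such modules, so it stays exact under $\Phi_\mu$. Since $\Phi_\mu(C^\bullet)=K_\gamma(\Phi_\mu M)$, the second claim follows.
\end{proof}

\section{Equivariant Hilbert series under arbitrary actions}\label{sec:hilb}

\subsection{Effectiveness}

An \emph{$\FI$-module} is a functor from the category of finite sets and injections to complex vector spaces. The simple ones are the Specht modules $S^\alpha$, each supported on the sets of size $|\alpha|$. We use the following result.

\begin{theorem}[Sam--Snowden {\cite[Proposition 1.3.5 and Sections 2--3]{SS}}]\label{thm:SS}
There is a linear equivalence between the categories of finite length $\FI$-modules and of $\Y$-modules, which sends $S^\alpha$ to $\C_\alpha$.
\end{theorem}

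In \cite{SS}, $\Y$-modules are called representations of the quiver $\mathrm{Part}_{\mathrm{HS}}$. On modules that vanish in degrees $>n$, Theorem~\ref{thm:SS} is a Morita equivalence of finite-dimensional algebras. Its $s$-th tensor power identifies $\FI^s$-modules with $\Y^s$-modules, both truncated at $n$ in each index.

\begin{theorem}\label{thm:main}
Let a finite group $G$ act on a Cohen--Macaulay complex $\Sigma$, with an admissible coloring. Then every $\hh_{i,\bmu}$ is effective.
\end{theorem}

\begin{proof}
Put $n=d+1=a_0+\dots+a_c$. Let $V_{c+1},\dots,V_s$ be the $G$-orbits in $V_0$. For a tuple $A=(A_1,\dots,A_s)$ of finite sets, let $\Sigma(A)$ be the set of tuples $\varphi$ of injections $A_j\to V_j$ such that the union $\operatorname{im}\varphi$ of their images is a face. Let $L(A)$ be the space of complex functions on $\Sigma(A)$. Pulling back along restriction makes $L$ an $\FI^s$-module with a commuting action of $G$.

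\emph{Step 1: the Ext groups of $L$.}
Let $T_A$ be the semisimple $\FI^s$-module that equals $\C[\Aut A]$ at $A$ and vanishes on tuples not isomorphic to $A$. Every simple module is a summand of some $T_A$. For a tuple $A'$, let $Q_j(A')$ be the direct sum, over all injections $\psi\colon A\to A'$, of the oriented $(j-1)$-chains of the full simplex on $\bigsqcup_lA'_l\setminus\operatorname{im}\psi$. Each $Q_j$ is a sum of direct summands of representable functors, so it is projective. The augmented chain complex of a nonempty simplex is exact, so $Q_\bullet$ resolves $T_A$. This remains true after truncation.

Now $\Hom(Q_\bullet,L)$ is the sum of the augmented cochain complexes of the links of the faces $\operatorname{im}\varphi$. Therefore
\[
\Ext^j(T_A,L)=\bigoplus_{\varphi\in\Sigma(A)}\widetilde H^{j-1}(\lk(\operatorname{im}\varphi);\C).
\]
Since $\Sigma$ is Cohen--Macaulay, this vanishes when $|A|+j<n$, where $|A|=\sum_l|A_l|$.

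Fix an irreducible representation $U$ of $G$, with character $\chi$. The same vanishing holds for the direct summand $\Hom_G(U,L)$ of $L$. By Theorem~\ref{thm:SS} and Lemma~\ref{lem:ext}, this summand corresponds to a Cohen--Macaulay $\Y^s$-module $M$ of rank $n$.

\emph{Step 2: the dimensions of $M$.}
For a tuple $\alpha$ with $|\alpha^j|=|A_j|$, the space $M_\alpha$ has dimension equal to the multiplicity of $U$ in $\Hom_{\Aut A}(S^{\alpha^1}\otimes\dots\otimes S^{\alpha^s},L(A))$. The trace of $g$ on the latter space is
\[
\frac1{|\Aut A|}\sum_{w\in\Aut A}\#\{\varphi:g\varphi=\varphi w\}\prod_j\chi^{\alpha^j}(w_j)
=\sum_\sigma\prod_j\chi^{\alpha^j}(g|_{\sigma\cap V_j}),
\]
where $\sigma$ ranges over the $g$-stable faces with $|\sigma\cap V_j|=|A_j|$ for $1\le j\le s$.

By admissibility, $M_\alpha=0$ unless $|\alpha^j|\le a_j$ for $j\le c$ and $\alpha^j\in\{\emptyset,(1)\}$ for $j>c$, with at most $a_0$ of the latter nonempty. We may thus write the indices as $(\bnu,S)$, with $S\subseteq\{c+1,\dots,s\}$. The trace formula shows that $\ff_{k,\bnu}$ is a character, and that
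\[
\sum_{|S|=k}\dim M_{\bnu,S}=\langle\ff_{k,\bnu},\chi\rangle .
\]

\emph{Step 3: the colors $1,\dots,c$.}
Apply $\Phi_{\mu^1},\dots,\Phi_{\mu^c}$ in turn. By Lemma~\ref{lem:reduce} we obtain a Cohen--Macaulay $\Y^{s-c}$-module $N=(N_S)$ of rank $a_0$. By Theorem~\ref{thm:functor} and Definition~\ref{def:h},
\begin{equation}\label{eq:N}
\sum_{|S|=k}\dim N_S=\sum_{i\le k}\binom{a_0-i}{k-i}\langle\hh_{i,\bmu},\chi\rangle .
\end{equation}
If $V_0=\emptyset$, the proof is complete.

\emph{Step 4: the color $0$.}
Let $\widetilde N$ be the squarefree module \cite{Ya} over $\C[y_{c+1},\dots,y_s]$ with $\widetilde N_m=N_{\supp m}$ for $m\in\mathbb N^{s-c}$. Consider its \v Cech complex in a degree $m\in\mathbb Z^{s-c}$. If some $m_j$ is positive, this is the cone of an identity map. Otherwise it is the complex $\bigoplus_{T\supseteq S}N_T=K_S(N)$, with $S=\supp m$. So the local cohomology of $\widetilde N$ vanishes below $a_0$.

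As $\dim\widetilde N\le a_0$, the module $\widetilde N$ is zero or Cohen--Macaulay of dimension $a_0$. By \eqref{eq:N} its Hilbert series is $\sum_i\langle\hh_{i,\bmu},\chi\rangle t^i/(1-t)^{a_0}$. The numerator is the Hilbert series of the quotient by a linear system of parameters, so its coefficients are nonnegative.
\end{proof}

By Remark~\ref{rem:special}, Theorem~\ref{thm:main} contains the effectiveness of both $\hh_i$ and $\hh_S$ from \cite{DD}.

\subsection{The rational expression}

Let $|\mu|\le a$, and put $r=a-|\mu|$ and $\lambda=\mu+e_{[r]}$, a partition of $a$. For a standard Young tableau $T$ of shape $\lambda$, let $\varepsilon(T)=0$ if the entry $a$ lies in one of the first $r$ columns, and $\varepsilon(T)=1$ otherwise. Define
\[
N^a_\mu(t)=\sum_Tt^{\maj(T)+a\,\varepsilon(T)} .
\]
The polynomial $N_\mu$ of the introduction is $N^{d+1}_\mu$. For a coloring of type $(a_0;a_1,\dots,a_c)$, put
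\[
N_{\bmu}(t)=\prod_{j=1}^cN^{a_j}_{\mu^j}(t),\qquad
D(t)=(1-t)^{a_0}\prod_{j=1}^c\prod_{k=1}^{a_j}(1-t^k).
\]
In cases (2) and (3) of Remark~\ref{rem:special} we have $D(t)=(1-t)^{d+1}$, and in case (3) we have $N_S(t)=t^{|S|}$.

\begin{theorem}\label{thm:hilb}
For every action on a pure complex $\Sigma$ with an admissible coloring,
\[
\EHilb(\Sigma,t)=\frac{\sum_{i,\bmu}\hh_{i,\bmu}\,t^iN_{\bmu}(t)}{D(t)} .
\]
\end{theorem}

\begin{proof}
For a permutation $w$, let $p_w$ be the power sum symmetric function indexed by its cycle type, so that $p_w=\sum_\nu\chi^\nu(w)s_\nu$. The $g$-fixed monomials with support $\sigma=g\sigma$ have generating function $p_{g|_\sigma}(t,t^2,\dots)$, and $g$ fixes $\sigma\cap V_0$ pointwise. Hence
\[
\EHilb(\Sigma,t)=\sum_{k,\bnu}\ff_{k,\bnu}\Bigl(\frac t{1-t}\Bigr)^k\prod_{j=1}^cs_{\nu^j}(t,t^2,\dots).
\]
By Definition~\ref{def:h}, it remains to show that
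\begin{equation}\label{eq:spec}
\sum_{\nu\in\langle\mu\rangle_a}s_\nu(t,t^2,\dots)=\frac{N^a_\mu(t)}{(1-t)\cdots(1-t^a)} .
\end{equation}

The set $\langle\mu\rangle_a$ consists of the $\nu$ such that $\lambda/\nu$ is a horizontal strip in the first $r$ columns. So the left side of \eqref{eq:spec} counts, by the sum of their entries, the reverse semistandard tableaux of shape $\lambda$ with entries in $\{0,1,\dots\}$ whose zeros lie in the first $r$ columns.

Number the boxes by decreasing entry, breaking ties from left to right. This identifies all reverse tableaux of shape $\lambda$ with pairs consisting of a standard tableau $T$ and a sequence $v_1\ge\dots\ge v_a\ge0$ that decreases strictly at the descents of $T$. For fixed $T$ these sequences have generating function $t^{\maj(T)}/\prod_{k\le a}(1-t^k)$. The rightmost zero, if there is one, is numbered $a$. The condition on the zeros is thus vacuous if $\varepsilon(T)=0$. If $\varepsilon(T)=1$, it says that $v_a\ge1$, which contributes a factor $t^a$.
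\end{proof}

\begin{example}
Take the trivial coloring and $n=d+1$. The character $\ff_{(k)}$ is the permutation character on the faces with $k$ vertices. For $1\le k\le n$, solving \eqref{eq:intro} gives
\[
\hh_{(k)}=\ff_{(k)}-\ff_{(\min(k-1,\,n-k))}.
\]
Thus $\ff_{(l)}-\ff_{(k)}$ is effective for $k\le l\le n-k$. For a simplex this is the theorem of \cite{LW,St82}, and at the identity element it gives Hibi's inequalities \cite{Hi}. At the other extreme, $\hh_{(1^k)}=\sum_{j\le k}(-1)^{k-j}\ff_{(1^j)}$ is the character of the top reduced homology of the $(k-1)$-skeleton.
\end{example}

\begin{example}\label{ex:dim2}
For $d=2$ and the trivial coloring, the data are as follows.
\[
\begin{array}{c|l|l}
\mu&\hh_\mu&N_\mu(t)\\\hline
\emptyset&\ff_\emptyset&1\\
(1)&\ff_{(1)}-\ff_\emptyset&t+t^2\\
(2)&\ff_{(2)}-\ff_{(1)}&t^2+t^4\\
(1,1)&\ff_{(1,1)}-\ff_{(1)}+\ff_\emptyset&t^3\\
(3)&\ff_{(3)}-\ff_\emptyset&t^3\\
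(2,1)&\ff_{(2,1)}-\ff_{(2)}+\ff_\emptyset&t^4+t^5\\
(1,1,1)&\ff_{(1,1,1)}-\ff_{(1,1)}+\ff_{(1)}-\ff_\emptyset&t^6
\end{array}
\]
Write the numerator in Theorem~\ref{thm:hilb} as $\sum q_it^i$. Then $q_2-q_1=q_4-q_5=\hh_{(2)}$ is effective, which does not follow from the effectiveness of the $q_i$.

Suppose now that the action is \emph{proper} in the sense of Stembridge \cite{Ste}, meaning that every $g$-stable face is fixed pointwise by $g$. Then $\ff_\nu=\chi^\nu(1)\,\ff_{(|\nu|)}$, and the $\hh_i$ of \cite{DD} are still defined. The table shows what remains of their effectiveness: $\hh_0$, $2\hh_0+\hh_1$, $\hh_1+\hh_2$, $\hh_2+2\hh_3$ and $\hh_3$ are effective.
\end{example}

\subsection{Sharpness}

We keep the trivial coloring and $n=d+1$. Put $E_\mu=\sum_{\nu\in\langle\mu\rangle_n}s_\nu$. For an irreducible character $\chi$, consider the symmetric function
\[
F(\Sigma,\chi)=\sum_\nu\langle\ff_\nu,\chi\rangle s_\nu
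=\frac1{|G|}\sum_{g\in G}\overline{\chi(g)}\sum_{\sigma=g\sigma}p_{g|_\sigma}.
\]
Its coordinates in the basis $(E_\mu)$ are the numbers $\langle\hh_\mu,\chi\rangle$. We can therefore view $\mathcal C_d$ as the cone generated by these symmetric functions.

\begin{lemma}\label{lem:examples}
If $|\alpha|+|\beta|=n$, then $s_\alpha(x)\,s_\beta(1,x)\in\mathcal C_d$.
\end{lemma}

\begin{proof}
Let the symmetric group act on a simplex with $|\beta|$ vertices. The inner sum above is $p_g(1,x)$, so $\chi=\chi^\beta$ gives $F=s_\beta(1,x)$.

Next, let the group of signed permutations of $|\alpha|$ letters act on the boundary of the cross-polytope. Let $g$ have underlying permutation $w$, whose cycles $C$ carry signs $\epsilon_C$. The inner sum is $\prod_C(1+(1+\epsilon_C)p_{|C|})$. Take the irreducible character $\chi(g)=\chi^\alpha(w)\prod_C\epsilon_C$. Averaging over the signs leaves $\chi^\alpha(w)p_w$, so $F=s_\alpha$.

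The join of the two complexes is Cohen--Macaulay of dimension $d$, and $F$ is multiplicative for joins under the product of the groups.
\end{proof}

\begin{lemma}\label{lem:homog}
Let $|\kappa|\le n$ and $r=n-|\kappa|$. Let $\gamma$ consist of the first $r$ columns of $\kappa$, and $\alpha$ of the remaining ones. If $s_\alpha s_\gamma=\sum_\eta c_\eta s_\eta$, then $\sum_\eta c_\eta E_\eta\in\mathcal C_d$.
\end{lemma}

\begin{proof}
Put $\beta=\gamma+e_{[r]}$. Then $s_\beta(1,x)=\sum_{S\subseteq[r]}s_{\gamma+e_S}$, where terms that are not partitions are zero. By Lemma~\ref{lem:examples}, it suffices to prove that $s_\alpha\sum_Ss_{\gamma+e_S}=\sum_\eta c_\eta E_\eta$. This is clear for $r=0$, so let $r\ge1$.

Apply the involution $\omega$ and work in $n$ variables. For $v\in\mathbb N^n$ let $A(v)=a_{v+\delta}/a_\delta$ be the quotient of alternants, with $\delta=(n-1,\dots,0)$. Identifying partitions with their column lengths, we have $\omega s_\eta=A(\eta)$, and $\omega E_\eta=\sum_{S\subseteq[r]}A(\eta+e_S)$ for $|\eta|=|\kappa|$. Moreover $\omega s_\alpha\cdot A(v)=\sum_mA(v+m)$, where $m$ runs over the exponents of the monomials of $\omega s_\alpha$, with multiplicity.

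All entries of $m$ are at most $\alpha_1\le\gamma_r$. So each of the first $r$ entries of $\gamma+m+\delta$ exceeds all entries after the $r$-th. The permutations that sort this vector therefore preserve $[r]$, and they permute the vectors $e_S$. If $A(\gamma+m)=\pm A(\eta)$ for a partition $\eta$, it follows that $\sum_SA(\gamma+m+e_S)=\pm\omega E_\eta$, with the same sign. If $A(\gamma+m)=0$, a transposition preserving $[r]$ fixes $\gamma+m+\delta$, and the sum vanishes. Summing over $m$ proves the claim.
\end{proof}

\begin{theorem}\label{thm:sharp}
The cone $\mathcal C_d$ is full-dimensional, it is contained in the cone spanned by the $E_\mu$, and its intersection with each coordinate hyperplane has codimension one. For $d\le2$ the two cones are equal.
\end{theorem}

\begin{proof}
The containment is Theorem~\ref{thm:main}. Fix $\mu$. For every $\kappa$ with $|\kappa|\le n$ we choose an element $F_\kappa\in\mathcal C_d$.

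If $|\kappa|\ne|\mu|$, take the element of Lemma~\ref{lem:homog}. It involves only $E_\eta$ with $|\eta|=|\kappa|$. Its part of lowest degree is $s_\alpha s_\gamma$, which is $s_\kappa$ plus terms that are smaller in dominance order.

If $|\kappa|=|\mu|$, take $F_\kappa=s_\kappa(x)\,s_{(n-|\kappa|)}(1,x)$. Its part of lowest degree is $s_\kappa$, so it is $E_\kappa$ plus a combination of $E_\eta$ with $|\eta|>|\kappa|$.

By triangularity the $F_\kappa$ form a basis, and all of them except $F_\mu$ have $E_\mu$-coordinate zero. This proves the first sentence.

Finally, Lemma~\ref{lem:homog} gives $E_\mu\in\mathcal C_d$ whenever $|\mu|=n$ or $\mu$ has at most $n-|\mu|$ columns. For $n\le3$ this leaves only $\mu=(2)$ with $n=3$. Let the symmetric group $\mathfrak S_4$ act on the boundary of a tetrahedron, and take $\chi=\chi^{(2,2)}$. Then $F$ is the part of $s_{(2,2)}(1,x)$ of degree at most three, namely $s_{(2)}+s_{(2,1)}=E_{(2)}$.
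\end{proof}

\begin{remark}
We do not know whether the closure of $\mathcal C_d$ contains every $E_\mu$ when $d\ge3$. The first case we leave open is $E_{(2,1)}$ for $d=3$. By Corollary~\ref{cor:cone}, any further linear inequality would have to use more than the Cohen--Macaulay property of the associated $\Y$-module.
\end{remark}

\section{An application to equivariant Ehrhart series}\label{sec:ehr}

Let $G$ act by affine automorphisms on a lattice $\Lambda$ of rank $d$, and let $P$ be a $G$-invariant $d$-dimensional lattice polytope. We place $P$ at height one in $(\Lambda\oplus\mathbb Z)\otimes\mathbb R$, where $G$ acts linearly. Then $\EE(P,t)$ records the action on the lattice points of the cone over $P$, graded by the height $\hgt$.

Let $\Delta$ be a $G$-invariant lattice triangulation of $P$. Let $\mathcal B$ be the finite $G$-set of lattice points $b=\sum_{v\in\tau}\lambda_vv$ with $\tau\in\Delta$ and $0<\lambda_v<1$. It contains $b=0$, for $\tau=\emptyset$. The face $\tau=\tau_b$ is determined by $b$, so the stabilizer $G_b$ acts on the star
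\[
\st(b)=\{\sigma\in\Delta:\sigma\cup\tau_b\in\Delta\}.
\]
The facets of $\st(b)$ are facets of $\Delta$. Hence an admissible coloring of $\Delta$ restricts to an admissible coloring of $\st(b)$ of the same type. Define
\[
\hh^*_{i,\bmu}(t)=\sum_{b}t^{\hgt(b)}\Ind_{G_b}^G\hh^{\st(b)}_{i,\bmu},
\]
where $b$ runs over representatives of the $G$-orbits in $\mathcal B$.

\begin{theorem}\label{thm:ehr}
For every $G$-invariant lattice triangulation $\Delta$ of $P$ and every admissible coloring of $\Delta$, the polynomials $\hh^*_{i,\bmu}(t)$ are effective, and
\[
\EE(P,t)=\frac{\sum_{i,\bmu}\hh^*_{i,\bmu}(t)\,t^iN_{\bmu}(t)}{D(t)} .
\]
The constant term of $\hh^*_{i,\bmu}(t)$ is $\hh^\Delta_{i,\bmu}$, and there are no other terms if $\Delta$ is unimodular. In particular:
\begin{enumerate}
\item if the action on $\Delta$ is translative, then $(1-t)^{d+1}\EE(P,t)$ is an effective polynomial;
\item if the action preserves a balanced coloring, then this polynomial equals $\sum_S\hh_S^*(t)\,t^{|S|}$, with every $\hh^*_S(t)$ effective.
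\end{enumerate}
\end{theorem}

\begin{proof}
Each lattice point of the cone over $P$ is uniquely of the form $\sum_{v\in\sigma}\lambda_vv$, with $\sigma\in\Delta$ and all $\lambda_v>0$. Send it to the pair consisting of the point $b=\sum(\lambda_v-\lfloor\lambda_v\rfloor)v\in\mathcal B$ and the monomial $\prod x_v^{\lfloor\lambda_v\rfloor}$. This is an equivariant bijection onto the set of pairs $(b,m)$ in which $m$ is a monomial of $\C[\st(b)]$. The height of the point is $\hgt(b)+\deg m$. Thus, as in \cite{BM} and \cite[Proposition 4.40]{Sta23},
\[
\EE(P,t)=\sum_bt^{\hgt(b)}\Ind_{G_b}^G\EHilb(\st(b),t).
\]
The complex $\Delta$ triangulates a ball, so it is Cohen--Macaulay. So is $\st(b)$, being the join of a simplex with a link of $\Delta$. Theorems~\ref{thm:main} and~\ref{thm:hilb} now give effectiveness and the formula.

The only point of $\mathcal B$ of height zero is $0$, and $\st(0)=\Delta$. If $\Delta$ is unimodular, then $\mathcal B=\{0\}$. Statements (1) and (2) are cases (2) and (3) of Remark~\ref{rem:special}.
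\end{proof}

\begin{remark}
Suppose that the vertices of $\Delta$ lie only in $\frac1q\Lambda$. Use the lattice points $qv$ in place of the vertices $v$ in the definition of $\mathcal B$. The same proof gives $\EE(P,t)=\sum\hh^*_{i,\bmu}(t)\,t^{qi}N_{\bmu}(t^q)/D(t^q)$, with effective $\hh^*_{i,\bmu}(t)$. In this form the expansion applies to every $G$-invariant lattice polytope, since an invariant triangulation with $q=|G|$ always exists \cite[Theorem 1.5]{Sta23}.
\end{remark}

\begin{example}\label{ex:triangle}
Let $P$ be the triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$, and let $G=\mathbb Z/3\mathbb Z$ permute them cyclically. Let $\Delta$ be the unimodular triangulation obtained by coning from the origin. Write $\xi$ for the sum of the two nontrivial irreducible characters of $G$. The action is proper but not translative, and
\[
\EE(P,t)=\frac{1+(\xi-1)t+t^2}{(1-t)^3}.
\]
So $\hh_1=\xi-1$ is not effective. The character $\hh_1+\hh_2=\xi$ is effective, as Example~\ref{ex:dim2} predicts.

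Now let $V_0$ consist of the origin and $V_1$ of the three vertices. This is an admissible coloring of type $(1;2)$. The nonzero entries of its $h$-vector are
\[
\hh_{0,\emptyset}=1,\qquad\hh_{0,(1)}=\xi,\qquad\hh_{0,(2)}=\xi,\qquad\hh_{0,(1,1)}=1,
\]
and Theorem~\ref{thm:ehr} reads
\[
\EE(P,t)=\frac{1+\xi t+\xi t^2+t^3}{(1-t)^2(1-t^2)} .
\]
\end{example}

\end{document}
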